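\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\p}{\partial}
\newcommand{\res}{\operatorname{res}}

\title{Q-polynomial expansions for Br\'ezin-Gross-Witten tau-functions of type $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Schur Q-polynomial expansion of the generalized Br\'ezin-Gross-Witten tau-function to the Drinfeld-Sokolov hierarchies of type $D_n$, restricted to their second set of times. For $n=2$ this gives a closed formula for the product of two generalized BGW tau-functions with independent parameters, which contains the known expansion as a special case. The same argument gives an analogue of the Mironov-Morozov formula for the singularities $D_n$ and for a sector of Witten's $4$-spin theory.
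\end{abstract}

\section{Introduction}

The Br\'ezin-Gross-Witten (BGW) model is a unitary matrix integral which arose in lattice gauge theory (\cite{BG}, \cite{GW}). Mironov, Morozov and Semenoff \cite{MMS} placed it in a family depending on a complex number $N$, whose partition functions $\tau^{(N)}_{BGW}$ solve the KdV hierarchy in the times $\bt=(t_1,t_3,\ldots)$. Alexandrov conjectured in \cite{A20} that
\begin{equation}\label{eqn:known}
\tau^{(N)}_{BGW}(\bt)=\sum_{\la\in DP}2^{-l(\la)}\Big(\frac{\hbar}{16}\Big)^{|\la|}
\prod_{j=1}^{l(\la)}\prod_{m=1}^{\la_j}\big((2m-1)^2-4N^2\big)\,Q_\la(\delta_{k,1})Q_\la(\bt).
\end{equation}
Here $DP$ denotes the set of strict partitions, $Q_\la$ is the Schur Q-polynomial, and $s\delta_{k,d}$ is the point with $t_d=s$ and all other times zero. This was proved by Liu and Yang \cite{LY2} using Virasoro constraints, and independently by Alexandrov \cite{A21}. It is the counterpart of the Mironov-Morozov formula for the Kontsevich-Witten tau-function (\cite{MM}, \cite{LY1}). An extension beyond KdV by means of Hall-Littlewood polynomials was proposed in \cite{MM2}, but the coefficients were left undetermined.

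The purpose of this paper is to show that \eqref{eqn:known} belongs to a series of product formulas attached to the root systems $D_n$. For $k\geq0$, write
\[ \alpha^{[k]}:=\prod_{j=1}^k(\alpha+k+1-2j),\qquad \alpha^{[\la]}:=\prod_{j=1}^{l(\la)}\alpha^{[\la_j]}. \]
The case $D_2=A_1\times A_1$ gives a two-parameter version of \eqref{eqn:known}.

\begin{thm}\label{thm:prod}
For all complex numbers $N$ and $M$,
\[ \tau^{(N)}_{BGW}(\bt)\,\tau^{(M)}_{BGW}(-\bt)=\sum_{\la\in DP}2^{-l(\la)}\Big(\frac{\hbar}{4}\Big)^{|\la|}
(M+N)^{[\la]}(M-N)^{[\la]}\,Q_\la(\delta_{k,1})Q_\la(\bt). \]
\end{thm}
We have $\tau^{(1/2)}_{BGW}=1$ and $(\frac12+N)^{[k]}(\frac12-N)^{[k]}=\prod_{m=1}^k((m-\frac12)^2-N^2)$, so $M=\frac12$ gives \eqref{eqn:known}. In a single Miwa variable, the theorem reduces to Bailey's formula for the product of two ${}_2F_0$ series \cite{Ba}.

Now let $n\geq2$, $\nu:=n-1$ and $\ii:=\sqrt{-1}$. A tau-function of type $D_n$ depends on two sets of odd times, $\bx$ and $\bt$. Solutions of BGW type of Drinfeld-Sokolov hierarchies were introduced by Liu, Wu and Zhang \cite{LWZ2}. They are singled out by the constraint $L_0$ with the dilaton shift in $x_1$ (see Section \ref{sec:BGW}).

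\begin{thm}\label{thm:D}
For every generalized BGW tau-function $\tau$ of type $D_n$, there are complex numbers $\alpha_1,\ldots,\alpha_n$ such that
\[ \tau(0,\bt)=\sum_{\la\in DP}2^{-l(\la)}\bigg(\frac{\ii^n}{2}\Big(-\frac{\nu\hbar}{2}\Big)^{\nu}\bigg)^{|\la|}
\alpha_1^{[\la]}\cdots\alpha_n^{[\la]}\,Q_\la(\delta_{k,1})Q_\la(\bt). \]
Every point $(\alpha_1,\ldots,\alpha_n)\in\C^n$ occurs in this way.
\end{thm}
In particular, take $n$ even and choose the $\alpha_i$ in pairs $\frac12\pm N_i$. This shows that each of Orlov's hypergeometric BKP tau-functions \cite{Or} with second argument $\delta_{k,1}$ and weight $\prod_i((m-\frac12)^2-N_i^2)$ is the restriction of a generalized BGW tau-function.

For $n\geq3$, let $\tau_{D_n}$ be the tau-function which satisfies the string equation. Up to a rescaling of times, it is the total descendant potential of the singularity $D_n$ (\cite{CM}, \cite{AM}).

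\begin{thm}\label{thm:WK}
With $s=\dfrac{(\nu\hbar/2)^{2n-2}}{4(2n-1)}$, we have
\[ \tau_{D_n}(0,\bt)=\sum_{\la\in DP}2^{-l(\la)}\prod_{j=1}^{l(\la)}(2\la_j-1)!!\;\,Q_\la(s\delta_{k,2n-1})\,Q_{2\la}(\bt). \]
\end{thm}
The Mironov-Morozov formula has the same shape, but there $Q_{2\la}$ is specialized and $Q_\la$ carries the times. Since $D_3=A_3$, we obtain a formula in all genera for Witten's $4$-spin intersection numbers $\langle\tau_{m_1,a_1}\cdots\tau_{m_p,a_p}\rangle_g$, $a_i\in\{0,1,2\}$, in the middle sector.

\begin{cor}\label{cor:spin}
We have
\begin{multline*}
\exp\bigg(\sum_{g,p}\frac1{p!}\sum_{m_1,\ldots,m_p}\langle\tau_{m_1,1}\cdots\tau_{m_p,1}\rangle_g\prod_{i=1}^p2^{m_i+1}(2m_i+1)!!\,t_{2m_i+1}\bigg)\\
=\sum_{\la\in DP}2^{-l(\la)}\prod_{j=1}^{l(\la)}(2\la_j-1)!!\;\,Q_\la(\delta_{k,5}/20)\,Q_{2\la}(\bt).
\end{multline*}
\end{cor}

All these statements follow from Theorem \ref{thm:main}, which allows the dilaton shift in any $x_d$ with $d$ odd and prime to $n-1$. The proof does not use \eqref{eqn:known}. For $n\geq3$ our formulas concern the subspace $\bx=0$, and we claim no product formula in the times $\bx$.

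We work with the operators of Kac and Schwarz \cite{KS}. For $\tau_{D_n}$, these operators and the point of the Grassmannian were found by Cheng and Milanov \cite{CM}, and a matrix model was given by Alexandrov and Milanov \cite{AM}. The relation between KdV and BKP is due to Alexandrov \cite{AK}, and the BKP affine coordinates of $\tau^{(N)}_{BGW}$ were studied in \cite{WYZ}. To our knowledge, the expansions above have not appeared before.

Section \ref{sec:pre} collects the facts we need about Q-polynomials and the hierarchy of type $D_n$. In Section \ref{sec:proof} we prove Theorem \ref{thm:main} and deduce the results above. Two elementary identities are proved in the appendix.

\section{Preliminaries}\label{sec:pre}

Throughout, $\hbar$ is a non-zero complex number. Indices of times are positive and odd unless stated otherwise, and $[z^m]$ extracts the coefficient of $z^m$.

\subsection{Schur Q-polynomial}

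We use the normalization of \cite{LY2}. Set $\xi(\bt,z):=\sum_kt_kz^k$ and $[u]:=(u,u^3/3,u^5/5,\ldots)$. Define $q_k$ by $\sum_{k\geq0}q_k(\bt)z^k=e^{2\xi(\bt,z)}$. The skew symmetric matrix $(A_{k,m})_{k,m\geq0}$ is given by $A_{0,0}=0$ and otherwise by
\[ A_{k,m}:=q_kq_m+2\sum_{i=1}^m(-1)^iq_{k+i}q_{m-i}. \]
For a strict partition $\la$ of length $l(\la)$ and size $|\la|$, we set $Q_\la:=\mathrm{Pf}(A_{\la_i,\la_j})$, after adding a zero part if $l(\la)$ is odd. These polynomials form a basis of $\C[\bt]$, and $Q_\la$ is homogeneous of degree $|\la|$ when $\deg t_k=k$.

Let $F=\sum_{\la\in DP}2^{-l(\la)}f_\la Q_\la(\bt)$ with $f_\emptyset=1$. Let $(f_{k,m})_{k,m\geq0}$ be the skew symmetric matrix with $f_{k,m}=f_{(k,m)}$ for $k>m>0$ and $f_{k,0}=f_{(k)}$ for $k>0$. By \cite[III.2 and III.8]{Mac}, the value $2^{-l(\la)}Q_\la([u]+[v])$ vanishes for $l(\la)>2$, and equals $\frac{u+v}{u-v}(u^kv^m-u^mv^k)$ for $\la=(k,m)$ with $k>m\geq0$. Hence
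\begin{equation}\label{eqn:two}
\frac{u-v}{u+v}\Big(F([u]+[v])-1\Big)=\sum_{k,m\geq0}f_{k,m}u^kv^m.
\end{equation}
In this normalization the BKP hierarchy reads
\[ [z^0]\;e^{2\xi(\bt-\bt',z)}F(\bt-[z^{-1}])F(\bt'+[z^{-1}])=F(\bt)F(\bt'). \]
Its solutions satisfy the Giambelli formula (see \cite{Shg})
\begin{equation}\label{eqn:Giam}
f_\la=\mathrm{Pf}(f_{\la_i,\la_j}),
\end{equation}
with the same convention for odd length.

\subsection{The hierarchy of type $D_n$}

Put $h:=2\nu=2n-2$ and $\mathcal H:=\C((z^{-1}))\oplus\C((w^{-1}))$. On each summand we use the pairing $(f,g):=[z^0]f(z)g(-z)$. On $\mathcal H$ we set
\[ \langle(f,\bar f),(g,\bar g)\rangle:=(f,g)-(\bar f,\bar g),\qquad X:=(z^h,w^2). \]
The multiplication operator $X$ is self-adjoint. For $\theta\in\C[[\bx,\bt]]$, define
\[ \Psi_\theta=\big(\Gamma(z)\theta,\ \bar\Gamma(w)\theta\big):=\Big(e^{2\xi(\bx,z)}\theta(\bx-[z^{-1}],\bt),\ e^{2\xi(\bt,w)}\theta(\bx,\bt-[w^{-1}])\Big). \]
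Let $W_\theta\subset\mathcal H$ be the span of the Taylor coefficients of $\Psi_\theta$ in $(\bx,\bt)$. A series $\tau$ with $\tau(0,0)=1$ is a {\it tau-function of type $D_n$} if
\begin{equation}\label{eqn:Dn}
\langle X^jW_\tau,\,W_\tau\rangle=0\quad\text{for all } j\geq0.
\end{equation}
These are the bilinear equations of the Drinfeld-Sokolov hierarchy of type $D_n$ in the times $2\bx$ and $2\bt$ (\cite{LWZ1}, \cite[Corollary 1]{CM}). The equation with $j=0$ is the two-component BKP hierarchy. Restricting it to $\bx=0$ shows that $\tau(0,\bt)$ solves the BKP hierarchy.

Call an isotropic subspace $W\subset\mathcal H$ {\it regular} if it contains a vector $e_0=(1+O(z^{-1}),1+O(w^{-1}))$, together with vectors whose parts in $z\C[z]\oplus w\C[w]$ are arbitrarily prescribed. By a theorem of Shiota (\cite{Sh}, see also \cite[Sections 1.1 and 1.2]{CM}), $\tau\mapsto W_\tau$ is a bijection from the solutions of the two-component BKP hierarchy with $\tau(0,0)=1$ onto the regular subspaces.

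\begin{lem}\label{lem:van}
Let $W$ be regular. If $v$ is orthogonal to $W$ and $v=(O(z^{-1}),O(1))$, then $v=0$. Consequently $W^\perp=W$.
\end{lem}
{\bf Proof}: Pairing with $e_0$ shows that $v$ has no constant terms. Pairing with vectors whose positive part is $(z^k,0)$ or $(0,w^k)$ shows that all other coefficients vanish. Any vector in $W^\perp$ can be brought to the stated form by subtracting an element of $W$. $\Box$

\medskip
Thus, for a solution of the two-component BKP hierarchy, \eqref{eqn:Dn} is equivalent to $XW_\tau\subset W_\tau$.

\subsection{BGW tau-functions and their generalizations}\label{sec:BGW}

We need only the following properties of $\tau^{(N)}_{BGW}$ (\cite{MMS}, \cite{A18}). It is a KdV tau-function, it equals $1$ at $\bt=0$, and
\begin{equation}\label{eqn:L0}
\Big(\sum_kkt_k\p_{t_k}-\frac1\hbar\p_{t_1}+\frac{1-4N^2}{8}\Big)\tau^{(N)}_{BGW}=0.
\end{equation}

Set $\deg x_k=k$, $\deg t_k=\nu k$ and $E:=\sum_kk(x_k\p_{x_k}+\nu t_k\p_{t_k})$. Let $d$ be a positive odd integer prime to $\nu$. We say that a tau-function $\tau$ of type $D_n$ is {\it self-similar of level $d$} if all its monomials have degree divisible by $d$ and
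\[ \mathcal D_0\,\tau\in\C\tau,\qquad\text{where}\quad\mathcal D_0:=E-\frac1\hbar\p_{x_d}. \]
This is the similarity equation of \cite{LWZ2}, with the eigenvalue left free as in \eqref{eqn:L0}. The {\it generalized BGW tau-functions of type $D_n$} are the self-similar tau-functions of level $1$.

For even $m>0$, let $L_{-m}(\bx):=\sum_k(k+m)x_{k+m}\p_{x_k}+\sum_{a+b=m}ab\,x_ax_b$. The {\it string equation} is
\[ \mathcal D_{-1}\tau=0,\qquad\text{where}\quad\mathcal D_{-1}:=L_{-h}(\bx)+\nu L_{-2}(\bt)-\frac1\hbar\p_{x_1}. \]
For $n\geq3$, exactly one tau-function of type $D_n$ satisfies it \cite[Theorem 1.1]{AM}. This is $\tau_{D_n}$. The cited theorem is stated for one value of $\hbar$. The other values are reached by multiplying each time by $c^{\deg}$, which preserves \eqref{eqn:Dn} and multiplies $\hbar$ by $c^{h+1}$.

Put $\eta:=-\nu\hbar/2$, and define an operator on $\mathcal H$ by
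\[ K:=\big(\nu^{-1}z\p_z+\eta^{-1}z^d,\ w\p_w\big). \]
It is skew-adjoint, and $XK=(K-2)X$.

\begin{lem}\label{lem:KS}
Let $\tau$ be a tau-function of type $D_n$ and $W=W_\tau$.

(1) $\mathcal D_0\tau\in\C\tau$ if and only if $KW\subset W$.

(2) If $\tau=\tau_{D_n}$ and $d=h+1$, then $X^{-1}(K-1)W\subset W$ and $\tau$ is self-similar of level $d$.
\end{lem}
{\bf Proof}: We have $[E,\Gamma]=z\p_z\Gamma$, $[\p_{x_k},\Gamma]=2z^k\Gamma$ and $[L_{-m}(\bx),\Gamma]=z^{-m}(z\p_z-m/2)\Gamma$. Together with their analogues for $\bar\Gamma$, these give
\[ \mathcal D_0\Psi_\tau=\Psi_{\mathcal D_0\tau}+\nu K\Psi_\tau,\qquad
\mathcal D_{-1}\Psi_\tau=\Psi_{\mathcal D_{-1}\tau}+\nu X^{-1}(K-1)\Psi_\tau, \]
where $d=h+1$ in the second formula. The Taylor coefficients of the left hand sides lie in $W$. This proves the ``only if'' part of (1) and the inclusion in (2).

Suppose that $KW\subset W$. Then $\theta:=\mathcal D_0\tau-(\mathcal D_0\tau)(0,0)\,\tau$ satisfies $W_\theta\subset W$ and $\theta(0,0)=0$. Assume $\theta\neq0$. Give both $x_k$ and $t_k$ weight $k$, and let $\theta_m$ be the part of $\theta$ of lowest weight $m\geq1$. The Taylor coefficient of $\Psi_\theta$ at a monomial of weight $p<m$ is $(O(z^{p-m}),O(w^{p-m}))$, so it vanishes by Lemma \ref{lem:van}. Hence $\Gamma(z)\theta_m$ contains no negative powers of $z$, which means that $\theta_m(\bx-[z^{-1}],\bt)=\theta_m(\bx,\bt)$. So $\theta_m$ does not depend on $\bx$. Likewise it does not depend on $\bt$, a contradiction. This proves (1).

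In (2), applying $X$ to the inclusion gives $KW\subset W$. By uniqueness, $\tau_{D_n}$ is invariant under the above rescaling when $c^{h+1}=1$. So all its degrees are divisible by $h+1$. $\Box$

\subsection{The cases $n=2$ and $n=3$}

The next two lemmas express the classical isomorphisms $D_2=A_1\times A_1$ and $D_3=A_3$. We include proofs because we need the exact normalization of times. All tau-functions equal $1$ at the origin.

\begin{lem}\label{lem:D2}
If $\tau_1$ and $\tau_2$ are KdV tau-functions, then $\tau_1(\bx+\bt)\,\tau_2(\bx-\bt)$ is a tau-function of type $D_2$.
\end{lem}
{\bf Proof}: Let $G_i(z):=e^{\xi(T-T',z)}\tau_i(T-[z^{-1}])\tau_i(T'+[z^{-1}])$. Here $(T,T')=(\bx+\bt,\bx'+\bt')$ for $i=1$, and $(T,T')=(\bx-\bt,\bx'-\bt')$ for $i=2$. The KdV bilinear identity says that $G_i(z)-G_i(-z)$ contains only positive powers of $z$. So does the product of these two differences. Therefore
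\[ [z^{-2j}]\,G_1(z)G_2(z)=[z^{-2j}]\,G_1(z)G_2(-z)\qquad(j\geq0). \]
For $\tau=\tau_1(\bx+\bt)\tau_2(\bx-\bt)$, the two products are $\Gamma(z)\tau(\bx,\bt)\cdot\Gamma(-z)\tau(\bx',\bt')$ and $\bar\Gamma(z)\tau(\bx,\bt)\cdot\bar\Gamma(-z)\tau(\bx',\bt')$. This is \eqref{eqn:Dn}. $\Box$

\begin{lem}\label{lem:D3}
Let $Z(T_1,T_2,T_3,\ldots)$ be a KP tau-function which does not depend on $T_4,T_8,\ldots$, and let $\zeta=e^{\pi\ii/4}$. The substitution
\begin{equation}\label{eqn:sub}
T_k=(\zeta^k+\zeta^{-k})\,x_k,\qquad T_{2k}=\ii^kt_k\qquad(k\text{ odd})
\end{equation}
turns $Z$ into a tau-function of type $D_3$.
\end{lem}
{\bf Proof}: In this proof, $\xi(T,z)$ and the shifts of $T$ involve all positive indices. For $j\geq0$ we have
\[ [z_1^{-1-4j}]\;e^{\xi(T-T',z_1)}Z(T-[z_1^{-1}])Z(T'+[z_1^{-1}])=0. \]
Replace $T$ by $T-[z_2^{-1}]$ and $T'$ by $T'+[z_2^{-1}]$. It follows that $H:=(z_1-z_2)^2G$ has no terms with $z_1^{-1-4j}$, where
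\[ G(z_1,z_2):=e^{\xi(T-T',z_1)+\xi(T-T',z_2)}Z(T-[z_1^{-1}]-[z_2^{-1}])\,Z(T'+[z_1^{-1}]+[z_2^{-1}]). \]
Since $H$ is symmetric, the sum $\sum_{a,b=0}^3\ii^{a+b}H(\ii^az_1,\ii^bz_2)$ contains only monomials divisible by $z_1^3z_2^3$. At $z_1=z_2=z$, this sum equals
\[ 4z^2\sum_{a=0}^3\big(G(\ii^az,\ii^{a+1}z)-G(\ii^az,-\ii^az)\big). \]
Hence $G(z,\ii z)$ and $G(z,-z)$ have the same coefficient of $z^{-4j}$ for $j\geq0$. Now replace $z$ by $\zeta^{-1}z$, set $T_{4k}=T'_{4k}$ for all $k$, and apply \eqref{eqn:sub}. Note that $(\zeta^k+\zeta^{-k})^2$ equals $2$ for odd $k$ and $0$ for $k\equiv2 \pmod 4$. So the two series become $\Gamma(z)Z\cdot\Gamma(-z)Z$ and $\bar\Gamma(z^2)Z\cdot\bar\Gamma(-z^2)Z$, with primed times in the second factors. This is \eqref{eqn:Dn} with $h=4$. $\Box$

\section{Proof of main theorems}\label{sec:proof}

Fix a positive odd integer $d$ prime to $\nu$. Congruences are modulo $d$ unless stated otherwise. For an integer $a$, let $\bar a\in\{0,\ldots,d-1\}$ be its remainder, and put
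\[ \mu(a):=\lfloor\nu a/d\rfloor,\qquad\rho(a):=\nu a-d\mu(a),\qquad
\chi(a):=\begin{cases}1,&a\equiv0,\\0,&a\not\equiv0.\end{cases} \]
For $k\geq0$, let $k!_d$ be the product of the multiples of $d$ in $\{1,\ldots,k\}$.

A {\it datum} $(\Pi,R)$ consists of monic polynomials $\Pi_i(\sigma)$, $i\in\mathbb Z$, such that
\begin{equation}\label{eqn:Pi}
\begin{gathered}
\Pi_{i+d}=\Pi_i,\qquad\deg\Pi_i=\mu(i+1)-\mu(i-1)+\chi(i)+\chi(i-1),\\
\Pi_{-i}(-\sigma)=(-1)^{\deg\Pi_i}\,\Pi_i(\sigma),
\end{gathered}
\end{equation}
and a sequence $R(k)$, $k\geq0$, such that
\begin{equation}\label{eqn:R}
R(0)=1,\qquad R(1)^2=(-1)^{\nu+\mu(1)}\Pi_0(0),\qquad R(k+1)=\Pi_k(k)R(k-1).
\end{equation}
The degrees of $\Pi_0,\ldots,\Pi_{d-1}$ add up to $2n$, and $\Pi_0$ is even. So a datum depends on $n$ complex parameters and the sign of $R(1)$. Finally, set $\varepsilon_k:=-(-1)^{\rho(k)+\bar k}$ if $0<\bar k<d/2$, and $\varepsilon_k:=1$ otherwise.

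\begin{thm}\label{thm:main}
For every self-similar tau-function $\tau$ of type $D_n$ and level $d$, there is a datum $(\Pi,R)$ such that
\[ \tau(0,\bt)=\sum_{\la\in DP}2^{-l(\la)}\prod_{j=1}^{l(\la)}\varepsilon_{\la_j}R(\la_j)\;\,Q_\la\Big(\frac{\eta^\nu}{2d}\,\delta_{k,d}\Big)\,Q_\la(\bt). \]
Every datum arises from such a tau-function.
\end{thm}

In Sections \ref{sec:row} and \ref{sec:beta}, $\tau$ is self-similar of level $d$, $W=W_\tau$, and $f_{k,m}$ is the matrix attached to $F=\tau(0,\bt)$.

\subsection{Two-row coefficients}\label{sec:row}

Say that a vector of $\mathcal H$ has {\it class} $a$ if it involves only powers $z^p$ with $p\equiv\nu a$ and powers $w^p$ with $p\equiv a$. The operator $K$ preserves classes and $X$ raises them by $2$. Classes $a$ and $b$ are orthogonal unless $a+b\equiv0$. The Taylor coefficient of $\Psi_\tau$ at a monomial of degree $\equiv\nu a$ has class $a$. In particular, the vector $e_a:=2^{-\rho(a)}\p_{x_1}^{\rho(a)}\Psi_\tau|_{\bx=\bt=0}$ of $W$ has the form
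\begin{equation}\label{eqn:e}
e_a=\Big(\psi_a,\ \sum_{k\geq0,\ k\equiv-a}\beta_k(-w)^{-k}\Big),\qquad\psi_a=z^{\rho(a)}\big(1+O(z^{-d})\big).
\end{equation}
Since $e_{a+d}=e_a$, this defines one number $\beta_k$ for each $k\geq0$. We have $\beta_0=1$, and $\beta_k=f_{k,0}$ for positive $k\equiv0$.

\begin{lem}\label{lem:row}
We have $f_{k,m}=0$ unless $k+m\equiv0$. If $k+m\equiv0$ and $k+m>0$, then
\[ f_{k,m}=\frac{k-m}{k+m}\,\beta_k\beta_m\quad(k\equiv0),\qquad
f_{k,m}=\frac{2(-1)^{\rho(-k)}}{\eta\,(k+m)}\,\beta_k\beta_m\quad(k\not\equiv0). \]
\end{lem}
{\bf Proof}: The first claim follows from the condition on degrees. By skew symmetry we may assume $k\geq1$. Let $v_k\in W$ be the coefficient of $u^k$ in $\Psi_\tau|_{\bx=0,\,\bt=[u]}$. It has class $k$. Since $e^{2\xi([u],w)}=\frac{1+uw}{1-uw}$, equation \eqref{eqn:two} with $v=-w^{-1}$ gives
\[ v_k=\Big(f_{k,0}+O(z^{-1}),\ 2w^k-\sum_{m\geq0}f_{k,m}(-w)^{-m}\Big). \]
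By Lemma \ref{lem:KS}, $(K-k)v_k\in W$. Its second component is $\sum_m(k+m)f_{k,m}(-w)^{-m}$.

Suppose that $k\equiv0$. Both components of $(K-k)v_k-\beta_kKe_0$ are $O(1)$, so this vector is a multiple of $e_0$ by Lemma \ref{lem:van}. The coefficient of $w^0$ shows that the multiple is $k\beta_k$. The coefficient of $(-w)^{-m}$ then gives $(k+m)f_{k,m}+m\beta_k\beta_m=k\beta_k\beta_m$.

Suppose that $k\not\equiv0$. The first component of $v_k$ is $\gamma z^{\rho(k)-d}+O(z^{\rho(k)-2d})$ for some $\gamma$. From $\langle v_k,e_{-k}\rangle=0$ we get $\gamma=2(-1)^{\rho(-k)}\beta_k$. By Lemma \ref{lem:van}, $(K-k)v_k=\gamma\eta^{-1}e_k$. Comparing second components gives $(k+m)f_{k,m}=\gamma\eta^{-1}\beta_m$. $\Box$

\subsection{Computation of $\beta_k$}\label{sec:beta}

On $\C((z^{-1}))$, the operator $K$ is invertible and raises the order in $z$ by exactly $d$. So the field $\C((K^{-1}))$ acts on this space, and every series of class $a$ equals $p(K)\psi_a$ for a unique $p$. We have
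\[ z^hp(K)=p(K-2)z^h,\qquad(p(K)f,g)=(f,p(-K)g). \]
Let $\res$ denote the coefficient of $K^{-1}$. It is invariant under translations of $K$. We claim that
\begin{equation}\label{eqn:omega}
(p(K)\psi_a,\psi_{-a})=\res\big(p(K)\,\omega_a(K)\big),\qquad
\omega_a(K):=\begin{cases}K^{-1},&a\equiv0,\\ (-1)^{\rho(-a)}\eta,&a\not\equiv0.\end{cases}
\end{equation}
For $p=K^m$ with $m\geq0$, the identity $\langle K^me_a,e_{-a}\rangle=0$ shows that the left hand side is $\delta_{m,0}\chi(a)$. For $m<0$, the leading terms in \eqref{eqn:e} show that it vanishes unless $m=-1$ and $a\not\equiv0$. In that case it equals $(-1)^{\rho(-a)}\eta$. This proves the claim.

Define $\ell_i\in\C((K^{-1}))$ by
\begin{equation}\label{eqn:ell}
z^h\psi_{i-1}=\ell_i(K)\psi_{i+1}.
\end{equation}
Its leading term is $(\eta K)^{\mu(i+1)-\mu(i-1)}$. For integers $k,m$ with $k+m=2j\geq0$, let $I(k,m):=\{1-k,3-k,\ldots,m-1\}$. Iterating \eqref{eqn:ell}, we get
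\[ z^{hj}\psi_{-k}=\ell_{k,m}(K)\psi_m,\qquad\ell_{k,m}(K):=\prod_{i\in I(k,m)}\ell_i(K-m+i+1). \]
By \eqref{eqn:e} and \eqref{eqn:omega}, the equations $\langle p(K)X^je_{-k},e_{-m}\rangle=0$, for all polynomials $p$, are equivalent to
\begin{equation}\label{eqn:star}
\ell_{k,m}(K)\,\omega_m(K)-\sum_{\substack{k',m'\geq0,\ k'+m'=2j\\ k'\equiv k}}\frac{(-1)^{k'}\beta_{k'}\beta_{m'}}{K-m'}\ \in\ \C[K].
\end{equation}
These equations hold because $W$ is isotropic and stable under $K$ and $X$.

\begin{lem}\label{lem:beta}
There is a datum $(\Pi,R)$ such that
\begin{equation}\label{eqn:ellPi}
\ell_i(\sigma+1)=\eta^{\mu(i+1)-\mu(i-1)}\frac{\Pi_i(\sigma)}{\sigma^{\chi(i)}(\sigma-1)^{\chi(i-1)}},
\end{equation}
and such that $\beta_k=b_k$ for all $k\geq0$, where
\begin{equation}\label{eqn:b}
b_k:=(-1)^{\rho(-k)}\,\eta^{\lceil\nu k/d\rceil}\,\frac{R(k)}{k!_d}.
\end{equation}
\end{lem}
{\bf Proof}: Take $(k,m)=(1-i,i+1)$ in \eqref{eqn:star}. It shows that $\ell_i\omega_{i+1}$ is a rational function with at most simple poles. The possible poles are $K=0$ if $i\equiv-1$, $K=1$ if $i\equiv0$, and $K=2$ if $i\equiv1$. Hence \eqref{eqn:ellPi} holds with monic polynomials $\Pi_i$ of the degrees required in \eqref{eqn:Pi}.

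Next, apply \eqref{eqn:omega} to both sides of $(z^hp(K)\psi_{i-1},\psi_{-i-1})=(p(K)\psi_{i-1},z^h\psi_{-i-1})$. Since $p\in\C((K^{-1}))$ is arbitrary, we obtain
\[ \ell_i(\sigma+1)\,\omega_{i+1}(\sigma+1)=\ell_{-i}(1-\sigma)\,\omega_{i-1}(\sigma-1). \]
After multiplication by $\sigma^{\chi(i)}(\sigma-1)^{\chi(i-1)}(\sigma+1)^{\chi(i+1)}$, the two sides are non-zero constant multiples of $\Pi_i(\sigma)$ and $\Pi_{-i}(-\sigma)$. This gives the symmetry in \eqref{eqn:Pi}. Define $R$ by \eqref{eqn:R}, with either sign of $R(1)$ for now.

Substituting \eqref{eqn:ellPi} into the definition of $\ell_{k,m}$ gives
\begin{equation}\label{eqn:prod}
(\ell_{k,m}\,\omega_m)(m+y)=(-1)^{\rho(-m)}\eta^{\lceil\nu k/d\rceil+\lceil\nu m/d\rceil}\,
\frac{\prod_{i\in I(k,m)}\Pi_i(i+y)}{\prod_{-k\leq a\leq m,\ a\equiv0}(a+y)}.
\end{equation}
Let $k,m\geq0$. The factors of the denominator with $a\neq0$ have product $(-1)^{\lfloor k/d\rfloor}k!_d\,m!_d$ at $y=0$. So Lemma \ref{lem:sign} in the appendix gives
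\begin{equation}\label{eqn:res}
\operatorname*{Res}_{K=m}\ \ell_{k,m}(K)\,\omega_m(K)=(-1)^kb_kb_m.
\end{equation}
Comparing with \eqref{eqn:star}, we find $\beta_k\beta_m=b_kb_m$ whenever $k+m$ is even.

Taking $m=0$ settles the case of even $k$. Since $\beta_1^2=b_1^2$, we may choose the sign of $R(1)$ so that $\beta_1=b_1$. If $b_1\neq0$, taking $m=1$ settles the case of odd $k$. If $b_1=0$, then $b_k=0$ for all odd $k$, and $\beta_k^2=b_k^2=0$. $\Box$

\subsection{Existence}

\begin{lem}\label{lem:exist}
Every datum arises in Lemma \ref{lem:beta} from some self-similar tau-function of level $d$.
\end{lem}
{\bf Proof}: Given a datum, define $\ell_i$ by \eqref{eqn:ellPi} and put $\beta_k:=b_k$. The constant function $1$ is self-similar of level $d$. Its series \eqref{eqn:e} are $z^{\rho(a)}$, and we write $\Pi_i^0$ for its polynomials. The quotients $u_i:=\Pi_i/\Pi^0_i$ satisfy $u_i=1+O(\sigma^{-1})$ and $u_{-i}(-\sigma)=u_i(\sigma)$. Consider the system
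\begin{equation}\label{eqn:g}
g_{i-1}(\sigma-1)=u_i(\sigma)\,g_{i+1}(\sigma+1),\qquad g_{a+d}=g_a\in1+\sigma^{-1}\C[[\sigma^{-1}]].
\end{equation}
Since $d$ is odd, it reduces to the single equation
\[ g_0(\sigma)=U(\sigma)\,g_0(\sigma+2d),\qquad U(\sigma):=\prod_{i=1,3,\ldots,2d-1}u_i(\sigma+i). \]
The symmetry of the $u_i$ gives $U=1+O(\sigma^{-2})$. Taking logarithms and solving order by order, we find a unique solution. The series $1/g_{-a}(-\sigma)$ also solve \eqref{eqn:g}, so $g_a(\sigma)g_{-a}(-\sigma)=1$.

Set $\psi_a:=g_a(K)z^{\rho(a)}$. Then \eqref{eqn:ell} holds by \eqref{eqn:g}. Equation \eqref{eqn:omega} holds because it holds for the series $z^{\rho(a)}$ and $g_a(K)g_{-a}(-K)=1$. Define $e_a$ by \eqref{eqn:e}.

The function $\ell_{k,m}\omega_m$ depends only on $k+m$ and $\bar k$. By \eqref{eqn:prod}, its poles are simple and lie among the points $m'$ of \eqref{eqn:star}. By \eqref{eqn:res}, its residues are those listed there. Hence \eqref{eqn:star} holds. It follows that the span $W$ of all $K^pX^je_a$ with $p,j\geq0$ is isotropic. It is stable under $K$ and $X$.

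The vectors $K^pe_a$ have first components of every order $\geq0$, and their second components are $O(1)$. For $j\geq1$, the second components of $X^je_0$ and $(K-2j)X^je_{-1}$ begin with $w^{2j}$ and $\beta_1w^{2j-1}$. So $W$ is regular if $\beta_1\neq0$. If $\beta_1=0$, all second components in $W$ are even in $w$. In this case we enlarge $W$ by the vectors $(0,w^{2j-1})$, $j\geq1$. The enlarged space is isotropic, regular, and stable under $K$ and $X$.

By Shiota's theorem, $W=W_\tau$ for a unique $\tau$, which is of type $D_n$ because $XW\subset W$. The space $W$ is invariant under $(z,w)\mapsto(cz,c^\nu w)$ when $c^d=1$. By uniqueness, all degrees in $\tau$ are divisible by $d$. Lemma \ref{lem:KS}(1) now shows that $\tau$ is self-similar. By Lemma \ref{lem:van}, its vectors \eqref{eqn:e} are the ones just constructed. $\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:main}}: Let $k+m\equiv0$ and $k+m>0$. If $k\not\equiv0$, then
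\[ \rho(k)+\rho(-k)=\rho(-k)+\rho(-m)=d,\qquad\lceil\nu k/d\rceil+\lceil\nu m/d\rceil=\nu(k+m)/d+1. \]
So Lemmas \ref{lem:row} and \ref{lem:beta} give
\begin{equation}\label{eqn:f}
f_{k,m}=\frac{\eta^{\nu(k+m)/d}}{k+m}\cdot\frac{R(k)R(m)}{k!_d\,m!_d}\cdot
\begin{cases}k-m,&k\equiv0,\\ 2(-1)^{\rho(k)},&k\not\equiv0.\end{cases}
\end{equation}
For $k\not\equiv0$ we also have $\varepsilon_k\varepsilon_m=(-1)^{\rho(k)+\bar m}$. Comparing \eqref{eqn:f} with Lemma \ref{lem:A} in the appendix, we obtain
\[ f_{k,m}=\varepsilon_kR(k)\cdot\varepsilon_mR(m)\cdot A_{k,m}\Big(\frac{\eta^\nu}{2d}\delta_{k,d}\Big)\qquad\text{for all }k,m\geq0. \]
Since $\varepsilon_0R(0)=1$, the expansion follows from \eqref{eqn:Giam}. The last assertion is Lemma \ref{lem:exist}. $\Box$

\subsection{The levels $d=1$ and $d=h+1$}

{\bf Proof of Theorem \ref{thm:D}}: For $d=1$ we have $\varepsilon_k=1$, and all $\Pi_i$ equal one even monic polynomial $\prod_{i=1}^n(\sigma^2-\alpha_i^2)$. Equation \eqref{eqn:R} gives $R(1)^2=(-1)^n(\alpha_1\cdots\alpha_n)^2$. After changing the sign of $\alpha_n$ if necessary, $R(1)=\ii^n\alpha_1\cdots\alpha_n$. Since $\alpha^{[k+1]}=(\alpha^2-k^2)\alpha^{[k-1]}$, we get
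\[ R(k)=\ii^{nk}\alpha_1^{[k]}\cdots\alpha_n^{[k]}. \]
Conversely, any $\alpha_1,\ldots,\alpha_n$ define a datum by these formulas. The theorem now follows from Theorem \ref{thm:main} and the homogeneity of $Q_\la$. $\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:prod}}: By Lemma \ref{lem:D2} and \eqref{eqn:L0}, the product $\tau^{(N)}_{BGW}(\bx+\bt)\,\tau^{(M)}_{BGW}(\bx-\bt)$ is a generalized BGW tau-function of type $D_2$. So Theorem \ref{thm:D} gives the desired formula with some $\alpha_1,\alpha_2$ in place of $M\pm N$. Its right hand side begins with
\[ 1+\tfrac12\alpha_1\alpha_2\,\hbar t_1+\tfrac18(\alpha_1^2-1)(\alpha_2^2-1)\,\hbar^2t_1^2. \]
By \eqref{eqn:L0}, its left hand side at $t_3=t_5=\cdots=0$ is
\[ (1-\hbar t_1)^{(4N^2-1)/8}\,(1+\hbar t_1)^{(4M^2-1)/8}. \]
Comparing coefficients gives $\alpha_1\alpha_2=M^2-N^2$ and $\alpha_1^2+\alpha_2^2=2M^2+2N^2$. The products $\alpha_1^{[k]}\alpha_2^{[k]}$ depend only on these two quantities. Hence we may take $\alpha_1=M+N$ and $\alpha_2=M-N$. $\Box$

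\medskip\noindent
{\bf Proof of Theorem \ref{thm:WK}}: Let $d=h+1$. By Lemma \ref{lem:KS}(2), $\tau_{D_n}$ is self-similar of level $d$ and $X^{-1}(K-1)e_{i+1}\in W$. If $i\not\equiv1$, then $\rho(i-1)=\rho(i+1)+1$, and Lemma \ref{lem:van} gives
\[ X^{-1}(K-1)e_{i+1}=\eta^{-1}e_{i-1}. \]
Thus $\ell_i=\eta(K-1)$, and so $\Pi_i=\sigma^{1+\chi(i)}$. By the symmetry in \eqref{eqn:Pi}, the last formula also holds for $i\equiv1$.

It follows that $R(k)=0$ for odd $k$, so $f_\la=0$ whenever $\la$ has an odd part. Moreover, $R(2k)$ is $(2k-1)!!$ times the product of the odd multiples of $d$ between $1$ and $2k$. Hence
\[ \frac{R(2k)}{(2k)!_d}=\frac{(2k-1)!!}{2^{\lfloor k/d\rfloor}\,k!_d}. \]
Let $k+m\equiv0$. Then $\rho(2k)=\bar m$, because $2\nu\equiv-1$. Also $\lfloor k/d\rfloor+\lfloor m/d\rfloor=(k+m)/d-1+\chi(k)$. Substituting these into \eqref{eqn:f} and comparing with Lemma \ref{lem:A}, we get
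\[ f_{2k,2m}=(2k-1)!!\,(2m-1)!!\;A_{k,m}(s\delta_{k,d}),\qquad2ds=\eta^h/2, \]
where $(-1)!!=1$. Both sides vanish if $k+m\not\equiv0$. The theorem now follows from \eqref{eqn:Giam}. $\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{cor:spin}}: Let $Z$ be the exponential of the generating function of all $4$-spin intersection numbers, with the variable $t^a_m$ attached to $\tau_{m,a}$. Fix $\gamma$ with $\gamma^{10}=-4$, and put
\[ t^a_m=\gamma^{2m+3a-2}\prod_{j=0}^m(4j+a+1)\cdot T_{4m+a+1}. \]
By the theorem of Faber, Shadrin and Zvonkine \cite{FSZ}, in the normalization of \cite{BCT}, $Z$ is a KP tau-function independent of $T_4,T_8,\ldots$. It satisfies the string equation
\[ \Big(\sum_{k\geq1}(k+4)T_{k+4}\p_{T_k}+3T_1T_3+2T_2^2-\p_{T_1}\Big)Z=0, \]
where $k$ runs over all positive integers. Under \eqref{eqn:sub}, this operator acts as $-\mathcal D_{-1}$ with $n=3$ and $\hbar=-\sqrt2$. By Lemma \ref{lem:D3}, $Z=\tau_{D_3}$, and Theorem \ref{thm:WK} applies with $s=1/5$.

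The condition $\bx=0$ means $t^0_m=t^2_m=0$. We have $t^1_m=2^{m+1}(2m+1)!!\,(\ii\gamma)^{2m+1}t_{2m+1}$. So the variables of the corollary are $(\ii\gamma)^kt_k$. Passing to them multiplies the term of $\la$ by $(\ii\gamma)^{-2|\la|}=4^{-|\la|/5}$, which replaces $s=1/5$ by $1/20$. $\Box$

\medskip
For example, the terms with $|\la|=5$ in Corollary \ref{cor:spin} sum to $\frac1{20}(945Q_{(10)}-105Q_{(8,2)}+45Q_{(6,4)})$. The quadratic part of this polynomial is $189t_1t_9+147t_3t_7+\frac{165}{2}t_5^2$, so
\[ \langle\tau_{0,1}\tau_{4,1}\rangle_2=\frac1{320},\qquad\langle\tau_{1,1}\tau_{3,1}\rangle_2=\frac7{960},\qquad\langle\tau_{2,1}\tau_{2,1}\rangle_2=\frac{11}{960}. \]
Theorem \ref{thm:main} also covers the Kontsevich-Witten tau-function itself, since by Lemma \ref{lem:D2} the series $\tau_{KW}(\bx+\bt)$ is self-similar of type $D_2$ and level $3$. So the hypergeometric forms of $\tau_{KW}$ and $\tau^{(N)}_{BGW}$ predicted in \cite{A20} are instances of the same statement.

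\appendix
\section{Some elementary identities}

\begin{lem}\label{lem:A}
At the point $\bt=s\delta_{k,d}$, we have $A_{k,m}=0$ unless $k+m\equiv0$. If $k+m\equiv0$ and $k+m>0$, then
\[ A_{k,m}=\frac{(2ds)^{(k+m)/d}}{(k+m)\,k!_d\,m!_d}\cdot\begin{cases}k-m,&k\equiv0,\\ 2(-1)^{\bar m},&k\not\equiv0.\end{cases} \]
\end{lem}
{\bf Proof}: At this point $q_{da}=(2s)^a/a!$, and all other $q_k$ vanish. Let $a=\lfloor k/d\rfloor$ and $b=\lfloor m/d\rfloor$, so that $k!_d=d^aa!$ and $m!_d=d^bb!$. The formula for an alternating partial sum of binomial coefficients gives
\[ \sum_{j=0}^b\frac{(-1)^j}{(a+1+j)!\,(b-j)!}=\frac1{a!\,b!\,(a+b+1)}. \]
If $k\not\equiv0$, then $A_{k,m}$ is $2(-1)^{\bar m}(2s)^{a+b+1}$ times this sum. If $k\equiv0$, the same identity with $b-1$ in place of $b$ gives
\[ A_{k,m}=\frac{(2s)^{a+b}}{a!\,b!}\Big(1-\frac{2b}{a+b}\Big). \]
Both expressions agree with the statement. $\Box$

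\begin{lem}\label{lem:sign}
For any datum and any $k,m\geq0$ with $k+m$ even,
\[ \prod_{i\in I(k,m)}\Pi_i(i)=(-1)^{k+\lfloor k/d\rfloor+\rho(-k)}R(k)R(m). \]
\end{lem}
{\bf Proof}: Let $e\in\{0,1\}$ be the common parity of $k$ and $m$. Apply the symmetry in \eqref{eqn:Pi} to the factors with $i<0$, and then use \eqref{eqn:R}. The product becomes $(-1)^{S+e(\nu+\mu(1))}R(k)R(m)$, where
\begin{align*}
S=\sum_{i=e+1,e+3,\ldots,k-1}\deg\Pi_i&=\mu(k)-\mu(e)+\sum_{a=e}^{k-1}\chi(a)\\
&=\lceil\nu k/d\rceil+\lfloor k/d\rfloor-e(\mu(1)+1).
\end{align*}
Since $d\lceil\nu k/d\rceil=\nu k+\rho(-k)$ and $d$ is odd, $\lceil\nu k/d\rceil$ has the parity of $\nu e+\rho(-k)$. This gives the stated sign. $\Box$

\end{document}
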